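\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathcal D}
\newcommand{\bbB}{\mathbb B}
\newcommand{\enc}{\mathit{enc}}
\newcommand{\col}{\mathit{col}}
\newcommand{\tp}{\mathit{type}}
\newcommand{\Gfr}{G^{\mathit{fr}}}
\newcommand{\Tower}{\textsc{Tower}}
\newcommand{\parbf}[1]{\smallskip\noindent\textbf{#1.}}

\title{Unbounded Synthesis of Register Transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Register transducers model reactive systems that store, compare, and forward values from an infinite domain.
Their synthesis is undecidable in general, and the usual remedy is to bound the number of registers.
We bound a property of the behaviour instead: its \emph{width}, the largest number of values that, at some moment, have occurred already and will occur again.
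First, we prove that games of bounded width are decidable for all winning conditions in monadic second-order logic with data equality, although the players do not announce which values they will reuse.
If the environment never repeats a value, then a winning system needs only finitely many registers.
Second, we use these games to decide synthesis, with no bound of any kind, from test-free nondeterministic register automata.
This is the case that Exibard, Filiot, and Reynier left open.
The problem is \Tower-complete, and the number of registers that a solution needs can be a tower of exponentials.
\end{abstract}

\section{Introduction}

A reactive synthesizer turns a specification into a system that meets it in every environment.
Over finite alphabets, B\"uchi and Landweber~\cite{BL} solved this problem for all specifications in monadic second-order logic (MSO).
But systems also handle addresses, identifiers, and payloads, which are best viewed as elements of an infinite domain.
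Register transducers, which build on the automata of~\cite{KF}, model such systems.
They are finite-state machines that can save an input value, compare later inputs with it, and send it to the output.

Ehlers et al.~\cite{ESK} showed that synthesis is undecidable for systems with unbounded storage.
Khalimov, Maderbacher, and Bloem~\cite{KMB} obtained decidability, for universal register automata, by fixing the number of registers of the transducer.
They asked whether this bound can be dropped.
Their approach was later extended to bounded environments~\cite{KK} and to ordered data~\cite{EFK}.
Exibard, Filiot, and Reynier~\cite{EFR} studied the problem without the bound.
It is undecidable for universal automata and for nondeterministic automata.
It is decidable for deterministic automata whose outputs come from registers, and there the transducer needs no more registers than the automaton.
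One class in their classification remained open~\cite[Table~1]{EFR}: \emph{test-free} nondeterministic automata, which describe how inputs may be routed to outputs but never compare inputs.

We bound behaviours rather than implementations.
A data word has \emph{width} at most $c$ if, wherever we cut it, at most $c$ values occur on both sides.
Bounding the width does not bound the memory: a system may have to keep many values because it does not know which few of them will be needed.
We prove the following.
\begin{itemize}
\item Games of bounded width are decidable for every winning condition in MSO with data equality (Theorem~\ref{thm:game}). Without the width bound, even satisfiability of the first-order fragment is undecidable~\cite{BDMSS}.
\item If the environment never repeats a value and the system wins, then it wins with a register transducer, which we can construct (Theorem~\ref{thm:registers}).
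\item Synthesis from test-free automata is decidable, with no bound on registers or width and no assumption on the environment (Theorem~\ref{thm:tf}). It is \Tower-complete (Theorem~\ref{thm:hard}). An automaton with $2n+3$ registers can force the transducer to use a number of registers that is a tower of height $n$ (Theorem~\ref{thm:many}).
\item For the universal automata of~\cite{KMB}, the bound on all registers can be replaced by a bound on the registers that are \emph{compared} with the input and a width bound on the outputs (Theorem~\ref{thm:ura}).
\end{itemize}

Words of bounded width have an encoding over a finite alphabet, but the players cannot be asked to play it, since it reveals which values they are going to reuse.
Our solution rests on two ideas.
The first is to consider all \emph{scenarios} of future reuse at once.
They form a tree of unbounded degree and bounded depth, and such trees have finitely many types.
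The second idea handles infinite plays.
Every reuse changes the encoding of the past, and in general no part of it is ever known to be final.
We therefore run one process for each possible value of the eventual width, and only the right one has a say in the limit.

Bounded words, their finite-alphabet encoding, and MSO on them were studied for finite words by Bollig et al.~\cite{BHLM}, without games.
A similar measure, the crossing of origin graphs, appears in~\cite{BDGP}.
Earlier decidable games on data words restrict the logic~\cite{FMP,BBLS} or the order in which processes are scheduled~\cite{BLS}.
Our types follow the back-and-forth types of model theory~\cite{EF}, and our lower bound uses Stockmeyer's nested counters~\cite{Sto}.

\section{Definitions}

Fix an infinite set $\D$ of \emph{values} and an \emph{initial value} $d_0\in\D$.
Let $[k]=\{1,\dots,k\}$ and $\bbB=\{\mathit{true},\mathit{false}\}$.
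Let $\exp_0(n)=n$ and $\exp_{i+1}(n)=2^{\exp_i(n)}$.
The class \Tower{} contains the problems solvable in time $\exp_{e(n)}(1)$ for an elementary function $e$; hardness is under elementary reductions~\cite{Sch}.

Let $\Sigma_I$ and $\Sigma_O$ be finite alphabets.
A \emph{word} is a finite or infinite sequence $(\sigma_0,d_0)(\sigma_1,d_1)\dots$ of letters paired with values.
Position $0$ carries a fixed letter and the initial value.
The odd positions are \emph{inputs} and have letters from $\Sigma_I$.
The other positions are \emph{outputs} and have letters from $\Sigma_O$.
A \emph{step} is an input together with the next output.
The value at a position is \emph{new} if it does not occur earlier, and \emph{old} otherwise.
A word is \emph{fresh} if all its inputs are new.

\subsection{Register Automata}

A \emph{$k$-register automaton} has finitely many states, an initial state, a \emph{priority} for each state, and transitions $(q,\sigma,g,a,q')$.
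The \emph{guard} $g$ is a Boolean combination of tests ``the current value equals register $r$'', and $a\subseteq[k]$ is the set of registers into which the current value is then stored.
The automaton starts with $d_0$ in all registers and reads from position $1$ on.
An infinite path is \emph{accepting} if the largest priority that it sees infinitely often is even.
A \emph{nondeterministic} automaton accepts a word if some infinite path on it is accepting, and a \emph{universal} one if all of them are.
We write $L(A)$ for the set of words accepted by $A$.

A nondeterministic automaton is \emph{test-free}~\cite{EFR} if
\begin{itemize}
\item every transition on an input has the guard $\mathit{true}$, and
\item every transition on an output has a single positive test as its guard, and stores nothing.
\end{itemize}
For example, let the environment send values tagged with letters from a set of size $n$, and let it ask, once, for a tag that it has used.
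The system must then return a value that carried this tag; in all other steps it outputs $d_0$.
A test-free automaton checks this with two registers, by guessing which value will be returned.
The system cannot guess, and has to keep one value for each of the $n$ tags.

\subsection{Register Transducers}

A \emph{strategy} of the system maps every finite word that ends with an input to an output.
It \emph{satisfies} $A$ if all the infinite words that it produces are in $L(A)$.

A \emph{$k$-register transducer} is a strategy given by a finite set $S$ of states, an initial state, and a function
\[
\tau: S\times\Sigma_I\times\bbB^k\to 2^{[k]}\times\Sigma_O\times[k]\times S .
\]
Its registers initially hold $d_0$.
In each step it reads the input letter and compares the input value with the registers.
It then stores the value into some registers, outputs a letter with the content of one register, and changes its state.
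(Storing precedes outputting, as in~\cite{EFR}.)
The transducer is \emph{test-free} if $\tau$ ignores the comparisons.

\subsection{Synthesis Problems}

The \emph{(unbounded) synthesis problem} is:
\begin{itemize}
\item Given: a register automaton $A$.
\item Return: a register transducer, with any number of registers, that satisfies $A$, or ``unrealizable'' if there is none.
\end{itemize}

\parbf{Games of bounded width}
For a word $w$ and a position $s$, let $X_s(w)$ be the set of values that occur both at a position $\le s$ and at a position $>s$.
The \emph{width} of $w$ is $\sup_s|X_s(w)|$.
An infinite word has width at most $c$ iff all its finite prefixes do.

Let $c\ge1$, and let $W$ be a set of infinite words.
A \emph{history} is a finite word of width at most $c$.
The game $G(W,c)$ starts from the history that has only position $0$.
In turn, the environment appends an input, and the system appends an output with an old value.
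A move is \emph{legal} if the result is a history, and only legal moves are allowed.
Nobody gets stuck, because the environment can play a new value and the system can repeat the last value.
The system wins if the infinite word is in $W$.
The game $\Gfr(W,c)$ is the same, except that the environment must play new values.

The set $W$ can be given by a register automaton or by an \emph{MSO sentence}.
Such a sentence quantifies over positions and sets of positions, and uses the order, the letters, and the relation ``has the same value as''.
This covers the logic LTL(EQ) of~\cite{KMB}, even with alternating quantifiers, when the quantifiers range over the values in the word.

\section{Solving Games of Bounded Width}\label{sec:games}

The solution takes five steps.
(\textbf1)~We encode words over a finite alphabet, and turn $W$ into a deterministic parity automaton $P$ on encodings.
(\textbf2)~The encoding of a history depends on the future, so we introduce scenarios.
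(\textbf3)~We give each history a colour that does not depend on the future, in such a way that the colours decide the winner.
(\textbf4)~We group histories into finitely many types and obtain a finite parity game.
(\textbf5)~When inputs are new, we show that the system can track the type while keeping boundedly many values.

We use three classical results, all found in~\cite{GTW}.
MSO sentences over a finite alphabet translate into B\"uchi automata.
B\"uchi automata translate into deterministic parity automata of exponential size.
In a finite parity game, one player has a positional winning strategy, which can be computed in exponential time.

\subsection{Encoding Words over a Finite Alphabet ($\enc$ and $P$)}

Let $w$ have width at most $c$.
Order each set $X_s=X_s(w)$ by first occurrence in $w$.
The \emph{encoding} $\enc(w)$ has at position $s$ the letter $(\sigma_s,\rho_s,b_s)$, where
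\begin{itemize}
\item $\rho_s=0$ if $d_s$ is new, and otherwise $\rho_s\in[c]$ is the rank of $d_s$ in $X_{s-1}$;
\item $b_s$ is true iff $d_s\in X_s$.
\end{itemize}
Call $W$ \emph{$c$-regular} if there is a deterministic parity automaton $P$ such that an infinite word $w$ of width at most $c$ is in $W$ iff $P$ accepts $\enc(w)$.

\begin{obs}\label{obs:regular}
If $W$ is given by an MSO sentence or by a nondeterministic or universal register automaton, then it is $c$-regular and $P$ can be computed.
For a register automaton $A$, the size of $P$ is at most doubly exponential in $|A|+c$.
\end{obs}

\begin{proof}
The list $X_s$ arises from $X_{s-1}$ as follows.
If $\rho_s=0$ and $b_s$ is true, then $d_s$ is appended.
If $\rho_s>0$ and $b_s$ is false, then the entry of rank $\rho_s$ is deleted.
Otherwise the list is unchanged.
So a finite automaton can follow the rank of a chosen value for as long as the value has further occurrences.
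This makes ``has the same value as'' definable in MSO over $\enc(w)$, which settles the first case.

To simulate a register automaton, keep for each register the rank of its content, or the information that the content will not occur again.
The value $d_s$ equals the content of a register iff $\rho_s>0$ and the register has rank $\rho_s$.
This gives a B\"uchi automaton of exponential size for $L(A)$ or, if $A$ is universal, for the complement.
Determinize it, and complement if needed.
\end{proof}

For the rest of this section, fix $c$, $W$, and $P$.
Let the priorities of $P$ lie in $\{0,\dots,\Delta-1\}$, where $\Delta$ is even.
The \emph{priority at a position} is that of the state that $P$ reaches after reading the position.

\subsection{Scenarios of Future Reuse ($\bar y$ and $\bar y^-$)}

Let $h$ be a history with last position $t$, and let $\bar y$ be a sequence of distinct values of $h$.
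We think of $\bar y$ as values that will occur again.
For $s\le t$, let $X_s(h,\bar y)$ be the set of values that occur at a position $\le s$ and that either occur in $(s,t]$ or belong to $\bar y$.
Call $\bar y$ a \emph{scenario} of $h$ if all these sets have size at most $c$.
In that case define $\enc(h,\bar y)$ as before, using the sets $X_s(h,\bar y)$.

For the empty sequence $\varepsilon$ we get back $X_s(h)$ and $\enc(h)$.
The set $X_t(h,\bar y)$ consists of the entries of $\bar y$, so scenarios have length at most $c$.
A prefix of a scenario is a scenario.
Hence the scenarios form a tree with root $\varepsilon$, in which the children of $\bar y$ are the scenarios of the form $\bar yy$.

Consider a move from $h$ to the word $h'=h(\sigma,d)$.
Put $u=\varepsilon$ if $d$ is new, and $u=(d)$ if $d$ is old.
For a sequence $\bar y$ of distinct values of $h'$, let
\[
\bar y^-\;=\;u\text{ followed by the entries of $\bar y$ other than $d$}.
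\]
In particular, $\varepsilon^-=u$.

\begin{obs}\label{obs:step}
We have $X_s(h',\bar y)=X_s(h,\bar y^-)$ for all $s\le t$. Therefore:
\begin{enumerate}
\item $h'$ is a history iff $u$ is a scenario of $h$;
\item $\bar y$ is a scenario of $h'$ iff $|\bar y|\le c$ and $\bar y^-$ is a scenario of $h$;
\item $\enc(h',\bar y)=\enc(h,\bar y^-)\,(\sigma,\rho,b)$, where $b$ says whether $d$ is in $\bar y$, and $\rho$ is $0$ if $d$ is new and is otherwise the rank of $d$ by first occurrence among the entries of $\bar y^-$.
\end{enumerate}
\end{obs}

\begin{proof}
A new $d$ does not occur at a position $\le s$, so it is in neither set.
For an old $d$, occurring at position $t+1$ has the same effect on $X_s$ as belonging to the scenario.
All other values are treated alike on both sides.
The three items follow, since $|X_{t+1}(h',\bar y)|=|\bar y|$.
\end{proof}

\subsection{Colours That Do Not Depend on the Future ($\col$)}

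Let $h_0,h_1,\dots$ be the prefixes of a word of width at most $c$, where $h_t$ ends at position $t$.
For each \emph{level} $j\in\{0,\dots,c\}$ we define \emph{$j$-checkpoints} by induction on $t$.
Let $\theta$ be the last $j$-checkpoint before $t$, or $-1$ if there is none.
Then
\[
t\text{ is a $j$-checkpoint}\quad\text{iff}\quad |X_s(h_t)|\ge j\text{ for some }s\in(\theta,t].
\]
In this case $(\theta,t]$ is a \emph{closed $j$-window}.
The positions of a history after its last $j$-checkpoint form its \emph{open $j$-window}.
Whether $t$ is a $j$-checkpoint depends only on $h_t$, and every $t$ is a $0$-checkpoint.

Let $j$ be the highest level for which $t$ is a checkpoint.
Take the closed $j$-window that \emph{precedes} the one ending at $t$, and let $p$ be the largest priority in it when $P$ reads $\enc(h_t)$.
(A maximum over an empty or missing window is $0$.)
The \emph{colour} of $h_t$ is
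\[
\col(h_t)=j\Delta+p .
\]

\begin{lemma}\label{lem:colour}
An infinite word $w$ of width at most $c$ is in $W$ iff the largest colour that occurs infinitely often among its prefixes is even.
\end{lemma}

\begin{proof}
We have $X_s(h_t)\subseteq X_s(w)$ for all $t\ge s$, with equality for all sufficiently large $t$.
Let $j=\limsup_s|X_s(w)|$.

Every closed window of a level $j'>j$ contains a position $s$ with $|X_s(w)|>j$.
There are finitely many such positions, so these levels have finitely many checkpoints.
Level $j$ has infinitely many.
Indeed, after any $\theta$ there is an $s$ with $|X_s(w)|=j$, and then $|X_s(h_t)|=j$ for large $t$.
Let $t_1<t_2<\dots$ be the $j$-checkpoints.
For large $i$, the colour at $t_i$ lies in $[j\Delta,(j+1)\Delta)$, and the colours at late positions that are not $j$-checkpoints are smaller.

Take a large $i$, and let $h=h_{t_{i+1}}$.
Some $s\in(t_i,t_{i+1}]$ has $|X_s(h)|\ge j$, while $|X_s(w)|\le j$.
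Hence $X_s(h)=X_s(w)$.
For $s'\le s$, in both $h$ and $w$, the set $X_{s'}$ consists of the values that occur at a position $\le s'$ and that either occur in $(s',s]$ or lie in $X_s$.
So $\enc(h)$ and $\enc(w)$ agree up to position $s$.
It follows that $\col(h)-j\Delta$ is the largest priority in $(t_{i-1},t_i]$ when $P$ reads $\enc(w)$.

These windows cover almost all positions.
Thus the largest colour seen infinitely often is $j\Delta+p$, where $p$ is the largest priority that $P$ sees infinitely often on $\enc(w)$.
Since $\Delta$ is even, the lemma follows.
\end{proof}

\subsection{Reduction to a Finite Game ($\lambda$ and $\tp$)}

The \emph{label} $\lambda(h,\bar y)$ of a scenario records:
\begin{enumerate}
\item whose turn it is after $h$, and $\col(h)$;
\item the length of $\bar y$, and the permutation that sorts its entries by first occurrence;
\item the state of $P$ after $\enc(h,\bar y)$;
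\item for each level $j$: the largest priority in the last closed $j$-window of $h$, the largest priority in the open $j$-window of $h$, and a bit that says whether $|X_s(h,\bar y)|\ge j$ for some $s$ in the open $j$-window.
\end{enumerate}
In item 4 the windows are those of $h$, the same for all scenarios, while the priorities refer to the run on $\enc(h,\bar y)$.
The number $L$ of labels is at most exponential in $|P|+c$.

\begin{obs}\label{obs:label}
Let $h'=h(\sigma,d)$ be a history with a scenario $\bar y$.
The label $\lambda(h',\bar y)$ can be computed from $\sigma$, whether $d$ is new, the length of $\bar y$, the place of $d$ in $\bar y$ (if any), and the labels $\lambda(h,\bar y^-)$ and $\lambda(h,u)$.
\end{obs}

\begin{proof}
Item 2 is read off $\lambda(h,\bar y^-)$: a new $d$ is the youngest value, and an old $d$ is the first entry of $\bar y^-$.
By Observation~\ref{obs:step} we know the last letter of $\enc(h',\bar y)$, hence item 3 and the priority at the new position.
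Add this position to every open window of $h$, and update the maximum and the bit; the new set $X$ has size $|\bar y|$.
Do the same for the scenario $\varepsilon$ of $h'$, starting from $\lambda(h,u)$.
The updated bits for $\varepsilon$ say exactly for which levels the new position is a checkpoint.
Together with the maxima for the closed windows in $\lambda(h,u)$, they give $\col(h')$.
Finally, for each of these levels, the extended window becomes the last closed one, and the open window becomes empty.
\end{proof}

The \emph{type} of a scenario is defined from the leaves up:
\[
\tp(h,\bar y)=\big(\lambda(h,\bar y),\ \{\tp(h,\bar yy):\bar yy\text{ is a scenario of }h\}\big).
\]
Put $\tp(h)=\tp(h,\varepsilon)$.
There are at most $L$ types of scenarios of length $c$.
If there are $n$ types for some length, then there are at most $L\cdot2^n$ for the previous length.
By induction, there are at most $\nu=\exp_c(2L)$ types for each length.

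Consider two histories $h'=h(\sigma,d)$ and $g'=g(\sigma,e)$, where $d$ is new iff $e$ is new.
Let $u$ and $v$ be the corresponding sequences, and suppose that $\tp(h,u)=\tp(g,v)$.
Call scenarios $\bar y$ of $h'$ and $\bar z$ of $g'$ \emph{matched} if
\begin{itemize}
\item they have the same length;
\item $d$ and $e$ stand at the same place in them, or both are absent; and
\item $\tp(h,\bar y^-)=\tp(g,\bar z^-)$.
\end{itemize}

\begin{lemma}\label{lem:matched}
Matched scenarios have the same type. In particular, $\tp(h')=\tp(g')$.
\end{lemma}

\begin{proof}
Matched scenarios $\bar y$ and $\bar z$ have the same label, by Observation~\ref{obs:label}.
By symmetry and downward induction on the length, it suffices to match each child $\bar yy$ with a child of $\bar z$.

Suppose that $y=d$.
Then $e$ is absent from $\bar z$, and we have $(\bar yd)^-=\bar y^-$ and $(\bar ze)^-=\bar z^-$.
By Observation~\ref{obs:step}, $\bar ze$ is a scenario, and it matches $\bar yd$.

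Suppose that $y\ne d$.
Then $(\bar yy)^-=\bar y^-y$ is a child of $\bar y^-$ in $h$.
So $\bar z^-$ has a child $\bar z^-z$ in $g$ of the same type.
We have $z\ne e$, because $e$ either does not occur in $g$ or is already in $\bar z^-$.
Hence $z$ is not in $\bar z$, and $(\bar zz)^-=\bar z^-z$.
By Observation~\ref{obs:step}, $\bar zz$ is a scenario, and it matches $\bar yy$.

For the last claim, note that the empty scenarios are matched.
\end{proof}

\begin{cor}\label{cor:bisim}
Let $\tp(h)=\tp(g)$.
For every legal move $(\sigma,d)$ from $h$ there is a legal move $(\sigma,e)$ from $g$ that leads to the same type, where $e$ is new iff $d$ is new.
\end{cor}

\begin{proof}
If $d$ is new, take any new $e$.
If $d$ is old, then $(d)$ is a child of the root in $h$; take a child $(e)$ of the root in $g$ with the same type.
Apply Observation~\ref{obs:step} and Lemma~\ref{lem:matched}.
\end{proof}

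\begin{theorem}\label{thm:game}
Let $W$ be $c$-regular; for instance, let it be given by an MSO sentence or by a nondeterministic or universal register automaton.
In each of the games $G(W,c)$ and $\Gfr(W,c)$, one of the players has a computable winning strategy.
The winner can be found in time $\exp_{c+O(1)}(|P|+c)$.
\end{theorem}

\begin{proof}
Build a finite parity game whose vertices are the types of the reachable histories.
The owner and the colour of a vertex are read from its label.
There is an edge from $\tp(h)$ to $\tp(h')$ whenever the game allows a move from $h$ to $h'$.
By Corollary~\ref{cor:bisim}, every edge that leaves $\tp(h)$ is realized by a move from $h$ itself.

One player has a positional winning strategy in the finite game.
In the original game, let this player always choose a move to the prescribed type.
The types along any resulting play form a path that follows the positional strategy.
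By Lemma~\ref{lem:colour}, the player wins the play.

To construct the finite game, explore it from the initial history and keep one history for each type found.
By Corollary~\ref{cor:bisim}, no edge is missed.
These histories have length at most $\nu$.
From each of them it suffices to try all letters, all old values, and one new value, and each type is computed by listing the scenarios.
Constructing and solving the game takes time $\exp_{c+O(1)}(|P|+c)$.
\end{proof}

\subsection{From Strategies to Transducers (Kernels)}

The strategy above looks at the whole history.
We now cut the tree of scenarios down to a bounded size.

A \emph{kernel} of $h$ is a nonempty prefix-closed set $K$ of scenarios with this property: for every $\bar y\in K$ and every child of $\bar y$, the set $K$ contains a child of $\bar y$ of the same type.
The types of the members of $K$ can therefore be computed, from the leaves up, from the shape of $K$ and its labels.
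To \emph{prune} $K$, go down from the root and keep one child of each type.
The result is a kernel with at most $\kappa=(c+1)\nu^c$ members.

\begin{lemma}\label{lem:kernel}
Let $K$ be a kernel of $h$, let $h'=h(\sigma,d)$, and suppose that $u\in K$.
Let $K'$ consist of the sequences $\bar y$ of at most $c$ distinct values of $h'$ with $\bar y^-\in K$.
Then $K'$ is a kernel of $h'$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:step}, the members of $K'$ are scenarios of $h'$.
The set contains $\varepsilon$.
It is prefix-closed, because the operation $\bar y\mapsto\bar y^-$ preserves the prefix order.
Let $\bar y\in K'$, and let $\bar yy$ be a scenario of $h'$.
If $y=d$, then $(\bar yy)^-=\bar y^-$, so $\bar yy\in K'$.
Otherwise $K$ contains some $\bar y^-z$ with the type of $\bar y^-y$.
As in Lemma~\ref{lem:matched}, $z\ne d$ and $z$ is not in $\bar y$.
So $\bar yz\in K'$.
The scenarios $\bar yy$ and $\bar yz$ are matched (take $g'=h'$), and hence have the same type.
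\end{proof}

\begin{theorem}\label{thm:registers}
Let $W$ be $c$-regular.
If the system wins $\Gfr(W,c)$, then it wins with a test-free transducer that has $\exp_{c+O(1)}(|P|+c)$ registers.
This transducer can be computed.
\end{theorem}

\begin{proof}
The transducer has $\kappa$ registers and maintains a pruned kernel of the current history.
Its state holds the shape of the kernel, the labels, and, for each node other than the root, the name of a register that contains the last entry of that scenario.
There are finitely many such states.
The initial kernel is $\{\varepsilon,(d_0)\}$.

The update of Lemma~\ref{lem:kernel} can be carried out on this representation without looking at any value.
A member of $K'$ is given by a node of $K$ in the subtree of $u$, together with a place at which to insert $d$, or none.
Its label is given by Observation~\ref{obs:label}.

On an input $(\sigma,d)$, the transducer stores $d$ into a register that the kernel does not use.
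It then updates the kernel, with $u=\varepsilon$ because $d$ is new.
The updated kernel gives the type of the history, and the positional strategy from Theorem~\ref{thm:game} prescribes the next type.
Some legal output $(\sigma',d')$ leads to that type.
By Lemma~\ref{lem:matched}, we may replace $d'$ by any value $d''$ such that $(d'')$ has the same type as $(d')$, and the kernel contains such a node $(d'')$.
The transducer finds a suitable letter and node by trying them all.
It outputs the letter with the corresponding register, updates the kernel again, and prunes it.

The transducer makes no comparisons, and every play follows the positional strategy.
\end{proof}

\begin{remark}
The theorem fails for $G(W,c)$.
Let $c=2$, and require the system to echo each input value and to say whether it is new.
The system wins by remembering everything.
A $k$-register transducer has forgotten one of the first $k+1$ new inputs, and the environment can repeat it.
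\end{remark}

\section{Using the Games in Synthesis}

In this section the environment is unrestricted: it may repeat values at will.

\subsection{Test-Free Automata}

A test-free automaton without registers accepts nothing, so assume $k\ge1$.

\begin{obs}\label{obs:tfwidth}
Let $w$ be a fresh word accepted by a test-free $k$-register automaton.
Then all outputs of $w$ are old, and $w$ has width at most $k$.
\end{obs}

\begin{proof}
Fix an accepting path.
Every output equals the content of a register, so it is old.
Let $d\in X_s(w)$.
Since inputs are new, $d$ occurs after position $s$ as an output, and at that moment it is in some register.
The only moment at which $d$ can enter a register is its first occurrence, which is at a position $\le s$.
So $d$ is in this register after position $s$.
Hence $|X_s(w)|\le k$.
\end{proof}

\begin{theorem}\label{thm:tf}
For a test-free $k$-register automaton $A$, the following are equivalent:
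\begin{enumerate}
\item some strategy satisfies $A$;
\item for some strategy, all the infinite fresh words that it produces are in $L(A)$;
\item the system wins $\Gfr(L(A),k)$;
\item some test-free transducer with $\exp_{k+O(1)}(|A|)$ registers satisfies $A$.
\end{enumerate}
Consequently, the synthesis problem for test-free automata is decidable, in time $\exp_{k+O(1)}(|A|)$.
\end{theorem}

\begin{proof}
The implications $4\Rightarrow1\Rightarrow2$ are immediate.

For $2\Rightarrow3$, use the same strategy in the game.
Any finite fresh word that it produces extends to an infinite fresh one, which $A$ accepts.
By Observation~\ref{obs:tfwidth}, all its moves are allowed.

For $3\Rightarrow4$, take the transducer $T$ given by Observation~\ref{obs:regular} and Theorem~\ref{thm:registers}.
Let $w$ be any infinite word of $T$, and let $w^*$ be a fresh word of $T$ with the same input letters.
Let $f$ fix $d_0$ and send each input value of $w^*$ to the value at the same position of $w$.
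Since $T$ is test-free, $w$ is the image of $w^*$ under $f$.
The word $w^*$ has an accepting path in $A$.
All guards of $A$ are $\mathit{true}$ or equalities, and $f$ preserves them.
So the same transitions form an accepting path on $w$.

Item 3 is decided by Theorem~\ref{thm:game}.
\end{proof}

\subsection{Universal Automata}

For universal automata some restriction is necessary~\cite{EFR}, but it need not limit the total number of registers.
The \emph{origin} of an output of a transducer is the position at which the register being output was last written, or $0$ if it never was.
An \emph{$(m,c)$-transducer} is a register transducer such that
\begin{itemize}
\item $\tau$ depends only on the comparisons with the first $m$ registers, and
\item in each of its words, for every $s$, at most $c$ positions $\le s$ are origins of outputs after $s$.
\end{itemize}
Every $k$-register transducer is a $(k,k)$-transducer.
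In the other direction there is no bound on the registers: the example with $n$ tags is solved by a $(0,2)$-transducer for every $n$.

\begin{theorem}\label{thm:ura}
Given a universal register automaton $A$, $m\ge0$, and $c\ge1$, one can decide whether some $(m,c)$-transducer satisfies $A$, and construct one if so.
\end{theorem}

\begin{proof}
As in~\cite{KMB}, we move the comparisons and the store actions into the letters.
Each input letter additionally announces a vector in $\bbB^m$, and each output letter a subset of $[m]$.
Let $v$ be a fresh word over these alphabets whose outputs are old.
An \emph{instance} of $v$ is a word obtained by applying to its values a map that fixes $d_0$ and erasing the announcements, provided that they are truthful.
This means the following: if $m$ registers start with $d_0$ and store the inputs as announced, then each announced vector is the result of comparing the input with these registers.
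Let $W$ be the set of infinite $v$ all of whose instances are in $L(A)$.

The set $W$ is effectively $c$-regular.
Consider a nondeterministic register automaton that reads the letters of $\enc(v)$ paired with arbitrary values.
It uses $c$ registers for the images of the values in $X_s(v)$, to check the outputs, and $m$ registers to check the announcements.
It also simulates a non-accepting infinite path of $A$.
The projection of its language to the letters is $\omega$-regular: it suffices to track which registers hold equal values, as the verifier of~\cite{KMB} does.
This projection contains $\enc(v)$ iff $v\notin W$.

It remains to show that the system wins $\Gfr(W,c)$ iff a suitable transducer exists.
We use that, in a fresh word of a transducer, $X_s$ consists of one value for each position $\le s$ that is the origin of an output after $s$.

Suppose that the system wins, and let $T'$ be given by Theorem~\ref{thm:registers}.
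Add $m$ registers to $T'$, write them as $T'$ announces, and feed $T'$ the results of comparing the input with them.
Every word of the resulting transducer is an instance of a play won by $T'$, with the same origins.
So it is an $(m,c)$-transducer that satisfies $A$.

Conversely, let an $(m,c)$-transducer $T$ satisfy $A$.
The system runs $T$ on the announced comparisons, announces the writes to the first $m$ registers, and copies the outputs of $T$.
As long as the history has an instance, this instance is a prefix of a word of $T$ with the same origins, so the move is legal.
If some history has no instance, the system repeats the last value from then on; the play has no instance and lies in $W$.
Otherwise every instance of the play is a word of $T$, and again the play lies in $W$.
\end{proof}

\section{Lower Bounds}

We show that the tower in Theorem~\ref{thm:tf} cannot be avoided.
On a fresh word, the system can \emph{point} to an earlier input by outputting its value.
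The environment has no such means.
Instead, it will spell out the address of a position, and the system will have to find it.

\subsection{Nested Counters (Blocks)}

Let $N_0=1$ and $N_{j+1}=2^{N_j}$.
We define sequences of letters called blocks, following~\cite{Sto}.
The only \emph{$0$-block} is the letter $\#_0$.
For $j\ge1$, a \emph{$j$-block} has the form
\[
x_1b_1\;x_2b_2\;\cdots\;x_mb_m\;\#_j\qquad(m\ge1),
\]
where the \emph{keys} $x_i$ are $(j-1)$-blocks and $b_i\in\{0,1\}$ is the \emph{digit} of $x_i$.
The \emph{carry} of $x_i$ is $1$ if $b_1,\dots,b_{i-1}$ are all $1$, and $0$ otherwise.

The $0$-block is \emph{proper} and has number $0$.
A $j$-block is \emph{proper} if its keys are the proper $(j-1)$-blocks with numbers $0,1,\dots,N_{j-1}-1$, in this order.
Its number is then $\sum_ib_i2^{i-1}$.
So there are $N_j$ proper $j$-blocks.

A small automaton cannot check properness, but it can check a weaker property.
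The $0$-block is \emph{neat}, and a $1$-block is neat if it has one key.
For $j\ge2$, a $j$-block is neat if its keys are neat, the digits inside its first key are all $0$, and its last key is the only one whose digits are all $1$.
(The digits inside a key are those of its own keys.)
Proper blocks are neat.

Let $p$ and $p'$ be consecutive keys of a block, let $x$ be a key of $p$, and let $y$ be a key of $p'$.
The occurrences $x$ and $y$ form a \emph{suspect pair} if the digit of $y$ differs from the sum, modulo $2$, of the digit and the carry of $x$.
We say that two blocks are \emph{equal} if they consist of the same letters.

\begin{obs}\label{obs:suspect}
A proper block contains no suspect pair of equal blocks.
A neat block that is not proper contains a suspect pair of equal proper blocks.
\end{obs}

\begin{proof}
In a proper block, equal keys of $p$ and $p'$ have the same index, and their digits obey the rule for adding one.
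In a neat block that is not proper, take a non-proper block of least level inside it, possibly itself.
Its level is at least $2$, and its keys are proper.
If each key had the number of the previous key plus one, then neatness would make the block proper.
So the rule for adding one fails for two consecutive keys at some index, and their keys with that index are the required pair.
\end{proof}

\subsection{Disputes about Equality}

The following protocol lets the system prove that two blocks are equal.
To point to a block means to point to its last letter.
When the environment is to \emph{write} a $j$-block, it sends letters up to the first $\#_j$.
If this text is not a neat $j$-block, or never ends, the system wins.

A \emph{dispute} about two occurrences $x$ and $y$ of neat $j$-blocks runs as follows.
If $j=0$, the system wins.
Otherwise the environment writes a $(j-1)$-block $z$, and the system must do one of two things.
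\begin{itemize}
\item \emph{Object}: point to a suspect pair inside $z$. The dispute continues about this pair.
\item \emph{Answer}: point to a key $x'$ of $x$ and a key $y'$ of $y$ that have the same digit. The environment chooses one of them, and the dispute continues about the chosen key and $z$.
\end{itemize}
If the system does neither, it loses.
Each round lowers the level, so the system points at most $2j$ times.

\begin{lemma}\label{lem:dispute}
Let $x$ and $y$ be proper.
If they are equal, then the system wins the dispute; otherwise the environment does.
\end{lemma}

\begin{proof}
Use induction on $j$; the case $j=0$ is trivial.

Let $x$ and $y$ be equal, and let $z$ be neat.
If $z$ is not proper, the system objects with the pair from Observation~\ref{obs:suspect}.
If $z$ is proper, it answers with the keys of $x$ and $y$ that equal $z$.
In both cases the dispute continues about equal proper blocks.

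Let $x$ and $y$ differ.
The environment writes a proper $z$ that has different digits in $x$ and $y$.
By Observation~\ref{obs:suspect}, an objection leads to a dispute about different proper blocks.
In an answer, $x'$ and $y'$ have the same digit, so they are not both equal to $z$.
The environment chooses one that differs from $z$.
\end{proof}

\subsection{Hardness of Synthesis}

A \emph{tiling system} consists of a finite set of tiles, horizontal and vertical compatibility relations, and the sets of tiles allowed on each of the four borders.
Given a tiling system and $n\ge1$ in unary, it is \Tower-hard to decide whether some rectangle with $N_n$ columns can be tiled.
With no condition on the size, the problem is undecidable.
Both facts come from the standard encoding of Turing machine runs as tilings~\cite{vEB,Sch}.

\begin{theorem}\label{thm:hard}
The synthesis problem for test-free automata is \Tower-complete.
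It is hard already when all priorities are $0$.
\end{theorem}

\begin{proof}
Membership follows from Theorem~\ref{thm:tf}.
For hardness, take a tiling system and $n$.

\parbf{The protocol}
A \emph{row} is an $(n+1)$-block whose own digits are tiles instead of bits.
Neatness and properness make sense for rows, and Observation~\ref{obs:suspect} applies to them.
A \emph{table} is a nonempty sequence of rows followed by an end marker.
It is neat if its rows are neat and its tiles meet the horizontal and border constraints.
Its suspect pairs are those inside its rows, and also the pairs of keys from consecutive rows whose tiles are vertically incompatible.
If a neat table has proper rows and describes a tiling, then it has no suspect pair of equal blocks.
Any other neat table has a suspect pair of equal proper blocks.

The environment first writes a table; if the table is not neat or never ends, the system wins.
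The system must then point to a suspect pair and win the dispute about it.
By Lemma~\ref{lem:dispute}, the system has a winning strategy iff there is no tiling with $N_n$ columns.

To turn the protocol into words, let each pointer and each choice take one step.
The system's letter says whether it objects or answers.
Letters of the player who is not active are ignored.
Whenever the system is not pointing, it must output $d_0$.
It points at most $2n+2$ times.

\parbf{The automaton}
The automaton $A$ has one register that always holds $d_0$, and one register for each pointer.
For each pointer it may, once, guess that the current input is the target; it then \emph{marks} the position and stores the value.
When the pointer is due, $A$ requires that the mark has been placed and that the output equals that register.
It also marks the end of each text written by the environment, which needs no register.

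The state holds the current stage of the protocol and a parser for neatness and carries, which needs a constant number of bits per level and the last tile.
For each mark, it holds the text in which the mark lies, and its letter, digit, and carry.
For each two marks and each $j$, it holds their order and the number of letters $\#_j$ between them, counted up to two.
There are $O(n)$ marks, so the number of states is exponential in a polynomial of the input size.

This information suffices to check the pointers.
A marked $(j-1)$-block is a key of a marked $j$-block iff it ends earlier in the same text and no $\#_j$ lies between the marks.
Two marked $i$-blocks of one text are keys of consecutive keys of a block iff exactly one $\#_{i+1}$ and no $\#_{i+2}$ lie between the marks; the same test covers keys of consecutive rows.
When a check fails, $A$ has no transition.
All priorities are $0$, and $A$ is test-free.

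On a fresh word, an output value determines the position pointed to.
So $A$ accepts a fresh word iff the system wins the protocol on it.
By items 2 and 4 of Theorem~\ref{thm:tf}, $A$ is realizable iff there is no tiling.
The reduction is elementary, and \Tower{} is closed under complement.
\end{proof}

\begin{theorem}\label{thm:many}
For every $n\ge1$ there is a realizable test-free automaton with $2n+3$ registers and $2^{\mathit{poly}(n)}$ states such that every transducer that satisfies it has at least $N_n$ registers.
\end{theorem}

\begin{proof}
Change the opening of the protocol.
The environment writes an $(n+1)$-block $x$.
The system either points to a suspect pair in $x$ and enters the dispute about it, or passes and enters the dispute about $x$ and $x$.
It points at most $2n+2$ times, and the automaton is built as before.
By Observation~\ref{obs:suspect} and Lemma~\ref{lem:dispute} the system wins, so the automaton is realizable by Theorem~\ref{thm:tf}.

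Let $T$ satisfy the automaton, and feed it a proper $x$ with new values.
By the same two results, $T$ must pass.
Consider its registers at this moment.
The environment can continue with any proper $n$-block $z$, again with new values.
Then $T$ loses unless it answers and points to the key of $x$ that equals $z$.
The value that it has to output is not sent again, so it is in a register already.
The $N_n$ choices of $z$ give $N_n$ different values.
\end{proof}

\subsection{Unconstrained Outputs}

The definition of test-free automata has two conditions.
Allowing tests on inputs and arbitrary guards on outputs makes synthesis undecidable~\cite{EFR}.
In fact, it is enough to let the automaton ignore some outputs, which destroys Observation~\ref{obs:tfwidth}.

\begin{theorem}\label{thm:undec}
Synthesis is undecidable for nondeterministic $2$-register automata that are test-free, except that transitions on outputs may have the guard $\mathit{true}$.
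\end{theorem}

\begin{proof}
Take a tiling system.
The system writes tiles with its output letters, one per step, and flags the end of each row and the end of the last row.
In each step the environment says ``go'' or ``check''.
If it never says ``check'', the automaton accepts iff the system finishes and its rows meet the horizontal and border constraints.

Otherwise, let $t$ be the step before the first ``check''.
If the system did not write a tile of the second or a later row in step $t$, the automaton accepts.
If it did, the automaton requires a step $s<t$ such that
\begin{itemize}
\item the output value of step $t$ is the input value of step $s$;
\item the tile of step $s$ may stand above that of step $t$, and $s$ ends a row iff $t$ does;
\item if $t$ begins the second row, then $s=1$; otherwise $s>1$, and the output value of step $t-1$ is the input value of step $s-1$.
\end{itemize}
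The automaton guesses $s$ and $t$, stores at most two inputs, and ignores all other output values.

Suppose that a rectangle with $n$ columns can be tiled.
A transducer writes the tiling, and in each step $t>n$ it outputs the input value of step $t-n$.
This needs $n+1$ registers and satisfies the automaton.

Conversely, take a satisfying transducer and its fresh word without ``check''.
Let the first row have $n$ tiles.
The environment could have said ``check'' after any step.
Since the inputs are distinct, induction shows that $s=t-n$ for every tile written at a step $t>n$.
So all rows have $n$ tiles and the vertical constraints hold, which gives a tiling.
\end{proof}

\section{Conclusion}

We proved an analogue of the B\"uchi--Landweber theorem for data words of bounded width, and used it to synthesize transducers whose number of registers is not given in advance.
For test-free automata this solves the synthesis problem completely, and so settles the last case of the classification in~\cite{EFR}.
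The lower bounds show why a search through small register bounds is not enough here: a solution may have to keep a non-elementary number of values in order to use a few of them.

Two questions remain open.
When both players reuse values, Theorem~\ref{thm:game} decides whether the system wins, but we do not know how to decide whether it wins with finitely many registers.
And for test-free automata with $k$ registers, we know the height of the tower only up to a factor of about two.

\end{document}
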